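\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Alg}{\mathsf{ALG}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\dif}{\,\mathrm{d}}

\title{A Short Proof of the $0.6724$ Prophet Secretary Inequality\\ via Conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harb used sharding, Poissonization and numerical minimization to show that a blind strategy with $16$ thresholds is $0.6724$-competitive for the prophet secretary problem. We give a short, self-contained proof of this theorem. We condition on the items above a given level and apply Jensen's inequality to the others. The theorem then reduces to six explicit sums of at most five terms each. The proof gives the constant $0.6725$ with only five thresholds, and its key inequality determines the exact competitive ratio of every blind strategy with finitely many thresholds.
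\end{abstract}

\section{Introduction, Related Work, and Contributions.}

A prophet inequality compares a gambler, who must decide on each offer as it arrives, with a prophet, who sees all the offers at once. The offers, or \emph{items}, are independent non-negative random variables $X_1,\dots,X_n$ with known distributions. The gambler may keep one item and cannot return to a rejected one. Write $\Alg$ for the gambler's reward and $Z=\max_i X_i$ for the prophet's. A strategy is \emph{$c$-competitive} if $\Ex{\Alg}\ge c\,\Ex{Z}$ on every instance. For an adversarial arrival order the best constant is $1/2$ \cite{KS78}, and a single threshold at the median of $Z$ attains it \cite{SC84}. We study the following variant.

\begin{problem}
\textsc{Prophet Secretary}: the items arrive in a uniformly random order, independent of their values.
\end{problem}

\paragraph{Blind strategies}
Esfandiari, Hajiaghayi, Liaghat and Monemizadeh \cite{EHLM17} introduced the problem and obtained the ratio $1-1/e$, which Azar, Chiplunkar and Kaplan \cite{ACK18} were the first to exceed. Correa, Saona and Ziliotto \cite{CSZ21} studied \emph{blind} strategies, whose thresholds are quantiles of $Z$ following a schedule that does not depend on the instance. They reached $0.669$ by Schur-convexity arguments and proved that such strategies cannot exceed $0.675$.

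Harb \cite[Theorems 1.3 and 6.1]{Harb} then gave a blind strategy with $16$ thresholds and ratio $0.6724$. That proof splits every item into shards, passes to a Poisson limit, and decomposes a success event over regions of the time--value plane. The resulting nested sums are minimized by computer over each of $17$ intervals. This theorem, which \cite{Harb} calls its main result, is our subject. We do not treat the \textsc{Top-$1$-of-$k$} and semi-online results of that paper.

\paragraph{Other strategies}
Larger constants are now known for strategies that are not blind. Chen, Huang, Li and Tang \cite{CHLT25} obtain $0.688$ with item-dependent rules. With thresholds scaled by $\Ex{Z}$, Feng, Jin, Wu and Xiang \cite{FJWX26} obtain $0.6902$, and Li \cite{Li26} obtains $0.7005$ using an adaptive rule and an interval-arithmetic certificate. Jiang, Li, Tang and Wu \cite{JLTW26} construct item-dependent thresholds as the limit of a fixed-point iteration. A continuity argument and a further item-by-item analysis give them $1/\sqrt2$ analytically and $0.7221$ by computer. Singhal \cite{Sin26} identifies the optimal constant, $0.7226\ldots$, in a long computer-assisted proof. Each of these results implies that some $0.6724$-competitive algorithm exists. For blind strategies we know of no proof other than Harb's.

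\subsection*{Contributions}

We prove Harb's theorem from first principles, in a slightly stronger form.

\begin{theorem}[Proof in Section~\ref{sec:main}]\label{thm:main}
There is a blind strategy with five thresholds that is $0.6725$-competitive for the prophet secretary problem, for every $n$. There is also a $0.6724$-competitive blind strategy with $16$ strictly decreasing thresholds on time intervals of equal length.
\end{theorem}

The second sentence is exactly the form of the result in \cite{Harb}. The proof uses no limiting process and no numerical minimization. Some arithmetic remains: five logarithms and fifteen exponentials, which a pocket calculator supplies and which we list in full.

\subsection*{Outline of the Proof.}

Fix a level $x$. The gambler receives more than $x$ whenever the largest item exceeds both $x$ and its threshold, and no item of value at most $x$ is taken before it. Once we reveal the items above $x$, the first condition is decided. The second concerns only the remaining items, which are still independent, and Jensen's inequality bounds its probability in terms of the distribution of $Z$.

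Several ingredients come from earlier work. The comparison of tail probabilities level by level is used in \cite{CSZ21,Harb}. The unconditional form of inequality \eqref{eq:survive} below is the survival bound of \cite{CSZ21}, which Harb reproves with shards. Following the largest item is the counterpart of Harb's use of the highest shard. What we add is the conditioning. Because of it, we never pay for being stopped early by an item that is itself above $x$. The resulting bound cannot be improved (Appendix~\ref{app:extra}), and it leaves enough room to handle all levels $x$ by monotonicity.

\paragraph{Organization}
Section~\ref{sec:notation} fixes the model. Sections~\ref{sec:key} and~\ref{sec:main} contain the proof, and Section~\ref{sec:conclusion} concludes. The appendices give two supplements and the intermediate numerical values.

\section{Notation and assumptions.}\label{sec:notation}

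\paragraph{Continuity}
Let $F_i$ be the distribution function of $X_i$, so that $\Prob{Z\le v}=\prod_iF_i(v)$. As in \cite{CSZ21,Harb}, we take each $F_i$ to be continuous. Appendix~\ref{app:extra} recalls how random tie-breaking removes this assumption.

\paragraph{Arrival times}
Item $i$ arrives at time $T_i$, where $T_1,\dots,T_n$ are uniform on $[0,1]$ and independent of each other and of the values. A gambler in the random-order model can create these times by sorting $n$ independent uniform samples and giving the $k$-th smallest to the $k$-th arrival. This has the right law, because the ranking of an independent uniform sample is a uniform permutation independent of the sorted sample.

\paragraph{Blind strategies}
Fix $0=t_0<t_1<\dots<t_m=1$ and $1=\alpha_0>\alpha_1>\dots>\alpha_m>\alpha_{m+1}=0$. Put $w_k=t_k-t_{k-1}$, and let $\alpha(t)=\alpha_k$ for $t\in(t_{k-1},t_k]$. The threshold $\tau(t)$ is the least number with
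\[
\Prob{Z\le\tau(t)}=\alpha(t).
\]
Item $i$ is \emph{eligible} if $X_i>\tau(T_i)$. The strategy takes the earliest eligible item, and $\Alg=0$ if there is none.

\section{Conditioning on the High Items.}\label{sec:key}

For $0<\eta\le1$ define
\[
K_\eta(t)=\exp\left(\int_0^t\log\min\Bigl\{1,\frac{\alpha(u)}{\eta}\Bigr\}\dif u\right),
\]
and let $K_0(t)=1$. Note that $K_\eta(t)$ is non-increasing in $\eta$.

\begin{lemma}\label{lem:key}
Let $x\ge0$ and $\eta=\Prob{Z\le x}$. Then
\begin{equation}\label{eq:key}
\Prob{\Alg>x}\;\ge\;\Phi(\eta):=\int_0^1\bigl(1-\max\{\alpha(t),\eta\}\bigr)\,K_\eta(t)\dif t .
\end{equation}
\end{lemma}

\begin{proof}
Call item $i$ \emph{high} if $X_i>x$, and \emph{low} otherwise. Let $\mathcal H$ record which items are high, together with their values and arrival times. We claim that, for all $t\in[0,1]$,
\begin{equation}\label{eq:survive}
\Prob{\text{no eligible low item arrives before }t\mid\mathcal H}\;\ge\;K_\eta(t).
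\end{equation}
If $\eta=0$, then $x$ lies below every threshold, so no low item is eligible. Suppose $\eta>0$, and for every $i$ put $G_i(u)=F_i(\min\{\tau(u),x\})/F_i(x)$. Then
\[
\prod_{i=1}^n G_i(u)=\min\Bigl\{1,\frac{\alpha(u)}{\eta}\Bigr\}
\qquad\text{and}\qquad 0<G_i(u)\le1 .
\]
Given $\mathcal H$, the low items are independent, each with a uniform arrival time and a value conditioned to be at most $x$. So the left side of \eqref{eq:survive} equals
\[
\prod_{i\text{ low}}\Bigl(1-t+\int_0^tG_i(u)\dif u\Bigr)
\;\ge\;\prod_{i\text{ low}}e^{\int_0^t\log G_i(u)\dif u}
\;\ge\;\prod_{i=1}^n e^{\int_0^t\log G_i(u)\dif u}
\;=\;K_\eta(t).
\]
The first step is Jensen's inequality $\int_0^1g\ge\exp\int_0^1\log g$, with $g=G_i$ on $[0,t]$ and $g=1$ on $(t,1]$. The second inserts factors that are at most $1$. This proves the claim.

Let $T$ be the arrival time of the largest item. It is uniform and independent of $Z$. Let $E$ be the event $Z>\max\{\tau(T),x\}$, which says that the largest item is both eligible and high. The record $\mathcal H$ determines whether $E$ occurs, and on $E$ it determines $T$. If $E$ occurs and no eligible low item arrives before $T$, then the strategy takes a high item. Hence \eqref{eq:survive} gives
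\[
\Prob{\Alg>x}\;\ge\;\Ex{\mathbf 1_E\,K_\eta(T)}
=\int_0^1\Prob{Z>\max\{\tau(t),x\}}K_\eta(t)\dif t=\Phi(\eta).\qedhere
\]
\end{proof}

\section{Prophet Secretary with Five Thresholds.}\label{sec:main}

Monotonicity reduces the comparison of $\Phi(\eta)$ with $1-\eta$ to $m+1$ numbers. For $0\le j\le k\le m$, put
\[
D_j=\sum_{l=1}^{j}w_l(1-\alpha_l),\qquad
P_{j,k}=\prod_{l=j+1}^{k}\Bigl(\frac{\alpha_l}{\alpha_j}\Bigr)^{w_l},
\]
so that $D_0=0$ and $P_{j,j}=1$.

\begin{lemma}\label{lem:finite}
Let $c=\min\{\rho_0,\dots,\rho_m\}$, where
\begin{equation}\label{eq:rho}
\rho_j=\frac{D_j}{1-\alpha_{j+1}}+\sum_{k=j+1}^m\frac{P_{j,k-1}-P_{j,k}}{\log(\alpha_j/\alpha_k)} .
\end{equation}
Then $\Phi(\eta)\ge c\,(1-\eta)$ for all $\eta\in[0,1]$.
\end{lemma}

\begin{proof}
Choose $j\in\{0,\dots,m\}$ with $\alpha_{j+1}\le\eta\le\alpha_j$. Before time $t_j$ we have $\alpha(t)\ge\eta$, and so $K_\eta(t)=1$. After time $t_j$ we have $\alpha(t)\le\eta$. Since $1-\eta\le1-\alpha_{j+1}$ and $K_\eta\ge K_{\alpha_j}$,
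\[
\Phi(\eta)=D_j+(1-\eta)\int_{t_j}^1K_\eta(t)\dif t
\;\ge\;(1-\eta)\left(\frac{D_j}{1-\alpha_{j+1}}+\int_{t_j}^1K_{\alpha_j}(t)\dif t\right).
\]
On $[t_{k-1},t_k]$ with $k>j$, the function $K_{\alpha_j}$ decays exponentially from $P_{j,k-1}$ to $P_{j,k}$ at rate $\log(\alpha_j/\alpha_k)$. Its integral there is the summand with index $k$ in \eqref{eq:rho}, so the bracket equals $\rho_j$.
\end{proof}

\paragraph{Algorithm}
Take $m=5$ and
\[
(\alpha_1,\dots,\alpha_5)=(0.68,\ 0.43,\ 0.25,\ 0.12,\ 0.04),\qquad
(w_1,\dots,w_5)=\tfrac1{16}\,(4,3,3,3,3).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $(D_1,\dots,D_5)=(0.08,\ 0.186875,\ 0.3275,\ 0.4925,\ 0.6725)$ exactly. The following table lists every term of \eqref{eq:rho}, rounded \emph{down}. Appendix~\ref{app:values} gives the intermediate values.
\begin{center}
\begin{tabular}{cccccccc}
\toprule
$j$ & $D_j/(1-\alpha_{j+1})$ & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $k=5$ & Row sum\\
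\midrule
0 & 0      & 0.2383 & 0.1574 & 0.1279 & 0.0924 & 0.0565 & 0.6725\\
1 & 0.1403 &        & 0.1796 & 0.1568 & 0.1217 & 0.0799 & 0.6783\\
2 & 0.2491 &        &        & 0.1782 & 0.1506 & 0.1075 & 0.6854\\
3 & 0.3721 &        &        &        & 0.1751 & 0.1382 & 0.6854\\
4 & 0.5130 &        &        &        &        & 0.1694 & 0.6824\\
5 & 0.6725 &        &        &        &        &        & 0.6725\\
\bottomrule
\end{tabular}
\end{center}
Every $\rho_j$ is at least $0.6725$. By Lemmas~\ref{lem:key} and~\ref{lem:finite},
\[
\Prob{\Alg>x}\ge0.6725\,\Prob{Z>x}\qquad\text{for all }x\ge0 .
\]
Integrating over $x$ gives $\Ex{\Alg}\ge0.6725\,\Ex{Z}$.

This schedule is already constant on each interval $(\frac{r-1}{16},\frac r{16}]$, $r=1,\dots,16$. To make the $16$ thresholds strictly decreasing, add $(16-r)10^{-6}$ to $\alpha$ on the $r$-th interval. In \eqref{eq:key}, this does not decrease $K_\eta$. Because $1-\alpha\ge0.32$, it multiplies the other factor by at least $0.9999$. The new strategy therefore has ratio at least $0.9999\cdot0.6725>0.6724$.
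\end{proof}

\begin{remark}
With $m=1$ and $\alpha_1=1/e$, formula \eqref{eq:rho} gives $\rho_0=\rho_1=1-1/e$. This is the known guarantee for a single threshold \cite{CSZ21}.
\end{remark}

\section{Conclusion and future work.}\label{sec:conclusion}

One conditioning step replaces the shards and the Poisson limit in the analysis of blind strategies. By Lemma~\ref{lem:tight} below, finding the best blind strategy amounts to maximizing $\inf_\eta\Phi(\eta)/(1-\eta)$ over schedules. As $\eta\to0$ and $\eta\to1$, this quotient tends to $1-\int_0^1\alpha$ and $\int_0^1K_1$, the two quantities behind the upper bound $0.675$ of \cite{CSZ21}. We leave open whether these two extremes alone determine the optimal blind ratio.

\appendix

\section{Supplementary proofs}\label{app:extra}

\subsection{Lemma~\ref{lem:key} is tight}

The next lemma is not needed for Theorem~\ref{thm:main}. Its instance has one large item and many small ones, a familiar shape for hard instances of this problem (see \cite{CSZ21,CHLT25}).

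\begin{lemma}\label{lem:tight}
Every blind strategy of Section~\ref{sec:notation} has competitive ratio exactly $\inf_{0<\eta<1}\Phi(\eta)/(1-\eta)$.
\end{lemma}

\begin{proof}
The lower bound follows by integrating \eqref{eq:key} over $x$, since $\Phi$ is continuous on $[0,1]$.

For the upper bound, fix $\eta\in(0,1)$ and $\varepsilon\in(0,1/2)$. Let $X_0$ be uniform on $[0,\varepsilon]$ with probability $\eta$, and uniform on $[1,1+\varepsilon]$ otherwise. Let $X_1,\dots,X_N$ be uniform on $[\varepsilon,2\varepsilon]$. Then $\Prob{X_0\le\tau(u)}=\max\{\alpha(u),\eta\}$ and $\Prob{X_1\le\tau(u)}=\min\{1,\alpha(u)/\eta\}^{1/N}$. So the strategy takes $X_0$ with probability
\[
p_N=\int_0^1\bigl(1-\max\{\alpha(t),\eta\}\bigr)
\Bigl(1-t+\int_0^t\min\{1,\alpha(u)/\eta\}^{1/N}\dif u\Bigr)^{N}\dif t .
\]
Since $a^{1/N}=1+(\log a)/N+O(N^{-2})$ for fixed $a>0$, we have $p_N\to\Phi(\eta)$. Also $\Ex{\Alg}\le(1+\varepsilon)p_N+2\varepsilon$ and $\Ex{Z}\ge1-\eta$. Let $N\to\infty$ and then $\varepsilon\to0$.
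\end{proof}

Our five-threshold strategy has $\Phi(0)=D_5=0.6725$, so its ratio is exactly $0.6725$.

\subsection{Distributions with atoms}

Let $H=\frac1n\sum_iF_i$. Using independent uniform $U_i\in[0,1]$, give item $i$ the score
\[
Y_i=(1-U_i)H(X_i-)+U_iH(X_i).
\]
The score of a uniformly random item is uniform on $[0,1]$, so no $Y_i$ has an atom. The scores are independent, and $X_i=q(Y_i)$ almost surely, where $q$ is the quantile function of $H$ and $q(0)=0$.

Run the strategy on the scores. Let $Y$ be the accepted score ($0$ if there is none) and let $Y^*=\max_iY_i$. Section~\ref{sec:main} gives $\Prob{Y>y}\ge c\,\Prob{Y^*>y}$ for all $y\ge0$, where $c$ is the constant for the strategy in question. Since $q$ is non-decreasing and $Y^*$ has no atoms, it follows that $\Prob{q(Y)>x}\ge c\,\Prob{q(Y^*)>x}$ for all $x\ge0$. Finally, $q(Y)=\Alg$ and $q(Y^*)=Z$ almost surely.

\section{Values for the five-threshold strategy}\label{app:values}

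Each entry below is within $10^{-6}$ of its true value. In the first table, rows $1$ to $4$ are differences of entries of row $0$. The second table follows from $P_{j,j}=1$ and $P_{j,k}=P_{j,k-1}\,e^{-w_k\log(\alpha_j/\alpha_k)}$.

\begin{center}
\begin{tabular}{cccccc}
\toprule
$\log(\alpha_j/\alpha_k)$ & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $k=5$\\
\midrule
$j=0$ & 0.385662 & 0.843970 & 1.386294 & 2.120264 & 3.218876\\
$j=1$ &          & 0.458308 & 1.000632 & 1.734601 & 2.833213\\
$j=2$ &          &          & 0.542324 & 1.276293 & 2.374906\\
$j=3$ &          &          &          & 0.733969 & 1.832581\\
$j=4$ &          &          &          &          & 1.098612\\
\bottomrule
\end{tabular}

\bigskip

\begin{tabular}{cccccc}
\toprule
$P_{j,k}$ & $k=1$ & $k=2$ & $k=3$ & $k=4$ & $k=5$\\
\midrule
$j=0$ & 0.908087 & 0.775180 & 0.597746 & 0.401664 & 0.219659\\
$j=1$ &          & 0.917656 & 0.760673 & 0.549477 & 0.323028\\
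$j=2$ &          &          & 0.903313 & 0.711065 & 0.455534\\
$j=3$ &          &          &          & 0.871430 & 0.618024\\
$j=4$ &          &          &          &          & 0.813841\\
\bottomrule
\end{tabular}
\end{center}

All the logarithms exceed $0.38$, so these values determine each quotient $(P_{j,k-1}-P_{j,k})/\log(\alpha_j/\alpha_k)$ to within $10^{-5}$. Each quotient so computed exceeds the corresponding entry in Section~\ref{sec:main} by more than $2\cdot10^{-5}$. Those entries are therefore true lower bounds.

\end{document}
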